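# A reversible three-state Mealy automaton can generate an infinite torsion semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a reversible Mealy automaton with three states whose semigroup is infinite, torsion and of polynomial growth. By duality, this gives an infinite automaton group over three letters under which every ultimately periodic word has a finite orbit, answering a question of Francoeur and Mitrofanov. The number three cannot be lowered.

**Keywords:** Mealy automata, automaton semigroups, Burnside problem, growth, self-simulation

## 1 Introduction

*Automaton (semi)groups* have supplied some of the simplest answers to the Burnside problem and to the Milnor problem: a five-state automaton generates an infinite torsion group, which moreover has intermediate growth [8]. That automaton is not *reversible*, that is, its letters do not permute its states. Reversible automata seem to behave in the opposite way, and their best known examples generate free groups or lamplighter groups.

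Several results support this impression. Klimann [10] proved that a reversible two-state automaton generates a semigroup which is finite or free. A connected invertible-reversible automaton cannot generate an infinite torsion group if it has three states [12], or more generally a prime number of states [7]. Extending [11], Francoeur and Mitrofanov [5] proved that the semigroup of a reversible automaton contains a free subsemigroup of rank 2 as soon as it has an element of infinite order. The case left undecided is that of an infinite torsion semigroup. They raised it in dual form:

> Is there an infinite automaton group under which every periodic word has a finite orbit?

They obtained this behavior for an infinite *subgroup* of an automaton group. It is also known for semigroups generated by non-invertible automata [3].

In this paper we answer the question positively. Equivalently, we construct a reversible automaton which generates an infinite torsion semigroup. This semigroup has polynomial growth, and three states suffice, so the dichotomy of [10] fails as early as it possibly could.

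The idea we take from [10] is to bound the connected components of the powers of a reversible automaton: there are only finitely many automata of a given size, so bounded components force words to be equivalent. We use it twice, for torsion and for growth. To obtain components which are bounded along every periodic word, but not uniformly, we build an automaton which simulates itself. Self-simulation comes from tilings, where Durand, Romashchenko and Shen [4] used it to enforce aperiodicity. Tilings were brought to bear on the finiteness of automaton semigroups by Gillibert [6]. The additional difficulty here is that an automaton group must act on *all* words, so that incorrect configurations cannot be forbidden. We make them harmless by a retraction onto a finite graph, in the spirit of M. Hall and Stallings [13], together with a Sidon-type property.

Section 2 fixes the notation, and Section 3 introduces the tools and the automaton. Sections 4 and 5 deal with torsion and with growth. Section 6 brings the number of states down to three.

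## 2 Mealy automata and their (semi)groups

### 2.1 Mealy automata

A *Mealy automaton* $\mathcal A=(A,\Sigma,\delta,\rho)$ consists of a finite stateset $A$, a finite alphabet $\Sigma$, and maps $\delta_a:A\to A$ for $a\in\Sigma$ and $\rho_x:\Sigma\to\Sigma$ for $x\in A$. On reading $a$, the state $x$ outputs $\rho_x(a)$ and becomes $\delta_a(x)$. The automaton is *invertible* if the $\rho_x$ are permutations, and *reversible* if the $\delta_a$ are. Its *dual* $\mathfrak d(\mathcal A)=(\Sigma,A,\rho,\delta)$ is reversible exactly when $\mathcal A$ is invertible.

### 2.2 Semigroups and orbits

These maps extend to words $\mathbf u,\mathbf v\in A^*$ and $\mathbf s,\mathbf t\in\Sigma^*$ by the rules $\rho_{\mathbf{uv}}=\rho_{\mathbf v}\circ\rho_{\mathbf u}$, $\delta_{\mathbf{st}}=\delta_{\mathbf t}\circ\delta_{\mathbf s}$ and
$$\rho_{\mathbf u}(\mathbf{st})=\rho_{\mathbf u}(\mathbf s)\,\rho_{\delta_{\mathbf s}(\mathbf u)}(\mathbf t),\qquad \delta_{\mathbf s}(\mathbf{uv})=\delta_{\mathbf s}(\mathbf u)\,\delta_{\rho_{\mathbf u}(\mathbf s)}(\mathbf v).\tag{1}$$
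The maps $\rho_{\mathbf u}$ also act on infinite words. They form the semigroup $\langle\mathcal A\rangle_+$, and they generate a group $\langle\mathcal A\rangle$ if $\mathcal A$ is invertible. The maps $\delta_{\mathbf s}$ form the semigroup $\langle\mathfrak d(\mathcal A)\rangle_+$. We use the fact that $\langle\mathcal A\rangle_+$ is finite if and only if $\langle\mathfrak d(\mathcal A)\rangle_+$ is [1].

A semigroup is *torsion* if each of its elements has finitely many distinct powers. It has *polynomial growth* if the number of products of at most $n$ generators is bounded by a polynomial in $n$.

For $U\subseteq A^*$ and a finite or infinite word $\mathbf s$, put
$$\mathcal O_U(\mathbf s)=\{\rho_{\mathbf u}(\mathbf s)\mid\mathbf u\in U\}.$$
The *orbit* of $\mathbf s$ is $\mathcal O(\mathbf s)=\mathcal O_{A^*}(\mathbf s)$. If $\mathcal A$ is invertible, a finite orbit is an orbit of the group $\langle\mathcal A\rangle$. The orbit of $\mathbf s\in\Sigma^n$ is then its connected component in the $n$-th power of $\mathfrak d(\mathcal A)$. By (1),
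$$\delta_{\mathbf s}(U)\subseteq U'\ \Longrightarrow\ \mathcal O_U(\mathbf{st})\subseteq\Sigma^{|\mathbf s|}\,\mathcal O_{U'}(\mathbf t).\tag{2}$$

## 3 Tools and construction

### 3.1 Components of bounded size

For $\mathbf s\in\Sigma^+$ and $\mathbf u\in A^*$, let $\lambda_{\mathbf s}(\mathbf u)$ be the last letter of $\rho_{\mathbf u}(\mathbf s)$. The next lemma is a relative form of the finiteness argument of [10].

**Lemma 1.** *Let $U\subseteq A^*$ be closed under taking prefixes, and let $N\ge1$. As $\mathbf s$ ranges over the non-empty finite words with $\#\mathcal O_U(\mathbf s)\le N$, the restriction of $(\delta_{\mathbf s},\lambda_{\mathbf s})$ to $U$ takes only finitely many values.*

*Proof.* Consider the graph on $\mathcal O_U(\mathbf s)$ with an arrow $\mathbf t\to\rho_x(\mathbf t)$ labeled $x\,|\,\delta_{\mathbf t}(x)$ whenever both ends belong to this set. Mark the vertex $\mathbf s$, and label each vertex by its last letter. Every $\mathbf u\in U$ can be read from $\mathbf s$ in this graph, which therefore determines $\delta_{\mathbf s}(\mathbf u)$ and $\lambda_{\mathbf s}(\mathbf u)$. Up to isomorphism, there are finitely many such graphs with at most $N$ vertices. ∎

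**Corollary 2.** *If every periodic word has a finite orbit, then $\langle\mathfrak d(\mathcal A)\rangle_+$ is torsion.*

*Proof.* We have $\#\mathcal O(\mathbf s^n)\le\#\mathcal O(\mathbf s^\omega)$ for all $n$. Apply Lemma 1 with $U=A^*$. ∎

### 3.2 A 2-group which retracts onto a star

Let $R=\{e_0,e_1,\ell_0,\ell_M,\ell_U,\ell_T\}$ be a set of six symbols, called *roles*. Take one dihedral group of order 8 for each pair of distinct roles. In the product of these groups, define involutions $t_c$, for $c\in R$, as follows. In the factor of the pair $\{c,d\}$, the elements $t_c$ and $t_d$ project to two generating reflections, and the other four project to $1$.

Let $P$ be the finite 2-group generated by the $t_c$. We call these six elements the *tips*. Put
$$B_c=t_c\,\langle t_d\mid d\ne c\rangle .$$
In the factor of $\{c,d\}$, the sets $B_c$ and $B_d$ project to $\{t_c,t_ct_d\}$ and $\{t_d,t_dt_c\}$, and these four elements are distinct and non-trivial. So the $B_c$ are pairwise disjoint and do not contain $1$. Define $\omega:P\to R\cup\{\circ\}$ by $\omega(g)=c$ if $g\in B_c$, and $\omega(g)=\circ$ if $g$ lies in no $B_c$. In particular $\omega(1)=\circ$ and $\omega(t_c)=c$.

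**Lemma 3.** *Let $g\in P$.*

*(a) For each $d\in R$, either $\omega(g)=\omega(gt_d)$ or $\{\omega(g),\omega(gt_d)\}=\{\circ,d\}$.*

*(b) If $g\ne1$, there is at most one $d\in R$ such that $gt_d$ is a tip.*

*Proof.* Part (a) holds because $B_ct_d=B_c$ for $c\neq d$. For (b), if $gt_d=t_c$ and $g\ne1$, then $c\ne d$ and $g=t_ct_d\in B_c$. So $g$ determines $c$, and hence $d$. ∎

### 3.3 The automaton

Each role $r$ has a *phase*, a *task* (move, update or test), and a *successor* which may depend on an element $g\in P$:

| $r$ | $\operatorname{ph}(r)$ | $\operatorname{task}(r)$ | $\operatorname{next}(r,g)$ |
|---|---|---|---|
| $e_0$ | 0 | $M$ | $e_1$ |
| $e_1$ | 1 | $U$ | $e_0$ |
| $\ell_0$ | 0 | $T$ | $\ell_{\operatorname{task}(c)}$ if $g=t_c$; $\ \ell_T$ if $g$ is not a tip |
| $\ell_M$ | 1 | $M$ | $\ell_0$ |
| $\ell_U$ | 1 | $U$ | $\ell_0$ |
| $\ell_T$ | 1 | $T$ | $\ell_0$ |

Only the successor of $\ell_0$ depends on $g$. In particular,
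$$\operatorname{task}(r)=M\ \Longrightarrow\ \operatorname{next}(r,g)\text{ is independent of }g.\tag{3}$$

The stateset and the alphabet are
$$A=(R\times R)\cup\{\mathbb 1\},\qquad \Sigma=\{0,1\}\times\{0,1\}\times P .$$
A state $(r,d)$ has *role* $r$ and *datum* $d$, and its phase is $\operatorname{ph}(r)$. A letter $(i,j,g)$ has *phase* $i$, *parameter* $j$ and *register* $g$. The state $\mathbb 1$ copies its input and remains $\mathbb 1$. A state *dies* when it becomes $\mathbb 1$.

Let the state $(r,d)$ read the letter $(i,j,g)$. If $i\ne\operatorname{ph}(r)$, it copies the letter and dies. Otherwise it performs the task of $r$:

- **Move.** It outputs $(i,j,gt_d)$. It becomes $(\operatorname{next}(r,g),d)$ if $\omega(g)\ne\omega(gt_d)$, and dies otherwise.
- **Update.** It copies the letter and becomes $(\operatorname{next}(r,g),\operatorname{next}(d,g))$.
- **Test.** It copies the letter. It becomes $(\operatorname{next}(r,g),d)$ if $g=t_c$ for some role $c$ with $\operatorname{ph}(c)=j$, and dies otherwise.

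**From here to the end of Section 5, $\mathcal A=(A,\Sigma,\delta,\rho)$ is this automaton.**

**Remark 4.**

(a) Phases and parameters of letters are never modified.

(b) After reading a letter of phase $i$, a state is $\mathbb 1$ or has phase $1-i$. So two consecutive letters of equal phase kill every state.

(c) By (3), if $b=\rho_x(a)$, then $\rho_x(b)=a$ and $\delta_b(x)=\delta_a(x)$. By induction on the length of words, $\rho_x^2$ is the identity of $\Sigma^*$. In particular $\mathcal A$ is invertible.

### 3.4 Self-simulation

Let $\mathcal S$ be the following labeled star on the vertex set $R\cup\{\circ\}$. For each $c\in R$ there is an undirected edge between $\circ$ and $c$ labeled $(e_0,c)$, and there are six loops at $c$ labeled $(\ell_0,d)$, for $d\in R$. Every vertex also carries a loop labeled $\mathbb 1$.

Let $L\subseteq A^*$ be the set of labels of walks in $\mathcal S$ starting at $\circ$. A word of $L$ determines its walk, and is called *closed* if this walk ends at $\circ$.

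A word $\mathbf u\in L$ encodes a word $\bar{\mathbf u}\in A^*$ of the same length: a loop $(\ell_0,d)$ traversed at the vertex $c$ is replaced by the state $(c,d)$, and every other letter by $\mathbb 1$. For instance, the closed word
$$\theta(c,d)=(e_0,c)\,(\ell_0,d)\,(e_0,c)$$
encodes $\mathbb 1\,(c,d)\,\mathbb 1$. Letters are encoded by the morphism
$$\sigma(i,j,g)=(0,i,1)\,(1,j,g).$$

We also need the intermediate stars $\mathcal S_0$ and $\mathcal S_1$. In $\mathcal S_i$, the edge between $\circ$ and $c$ is labeled $(e_1,c)$. The vertex $c$ carries the loops $(\ell_{\operatorname{task}(c)},d)$, for $d\in R$, if $\operatorname{ph}(c)=i$, and no such loop otherwise. Every vertex again carries a loop $\mathbb 1$.

The first lemma says that *arbitrary* words of states are turned into encodings.

**Lemma 5.** *For every $a\in\Sigma$, we have $\delta_{\sigma(a)}(A^*)\subseteq L$.*

*Proof.* Let $a=(i,j,g)$ and $\mathbf u\in A^*$. Pass the letter $(0,i,1)$ through the successive states of $\mathbf u$, and let $1=g_0,g_1,\dots$ be the successive values of its register. We claim that $\delta_{(0,i,1)}(\mathbf u)$ labels the walk $\omega(g_0),\omega(g_1),\dots$ of $\mathcal S_i$.

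- By Lemma 3(a), a state $(e_0,d)$ either dies and leaves $\omega$ unchanged, or becomes $(e_1,d)$ while $\omega$ crosses the edge $\{\circ,d\}$.
- A state $(\ell_0,d)$ leaves the register unchanged. It survives only if the register is a tip $t_c$ with $\operatorname{ph}(c)=i$, and it then becomes $(\ell_{\operatorname{task}(c)},d)$.
- Any other state leaves the register unchanged and dies.

Now pass $(1,j,g)$ through the label of this walk, and let $h$ denote the current register. An edge $(e_1,c)$ becomes $(e_0,\operatorname{next}(c,h))$. A loop becomes $\mathbb 1$ or a state of role $\ell_0$. During a visit to the vertex $c$, the register can change only if $\operatorname{task}(c)=M$. So by (3), $\operatorname{next}(c,h)$ is constant from the edge which begins the visit to the edge which ends it. We thus obtain a walk in $\mathcal S$, in which each visit to $c$ has become a visit to $\operatorname{next}(c,h)$. ∎

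**Lemma 6.** *Let $\mathbf u\in L$, $\mathbf s\in\Sigma^n$ and $\mathbf v=\delta_{\sigma(\mathbf s)}(\mathbf u)\in L$.*

*(a) We have $\bar{\mathbf v}=\delta_{\mathbf s}(\bar{\mathbf u})$. Each $\mathbb 1$ in $\mathbf u$ remains $\mathbb 1$, and each state of role $\ell_0$ becomes $\mathbb 1$ or a state of role $\ell_0$.*

*(b) If $\mathbf u$ is closed, then so is $\mathbf v$, and $\rho_{\mathbf u}(\sigma(\mathbf s))=\sigma(\rho_{\bar{\mathbf u}}(\mathbf s))$.*

*(c) If $u_m=(e_0,c_0)$, then $v_m=(e_0,c_n)$. Here $c_k=\operatorname{next}(c_{k-1},h_k)$, where $h_k$ is the register of the $k$-th letter of $\rho_{\bar u_1\cdots\bar u_{m-1}}(\mathbf s)$.*

*Proof.* By (1) and induction, it suffices to treat a single letter $\mathbf s=(i,j,g)$.

When $(0,i,1)$ passes through $\mathbf u$, its register is $1$ while the walk is at $\circ$, and $t_c$ while the walk is at $c$. So all edges survive, and the letter is output unchanged if $\mathbf u$ is closed. A loop $(\ell_0,d)$ at $c$ becomes $(\ell_{\operatorname{task}(c)},d)$ if $\operatorname{ph}(c)=i$, and dies otherwise.

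Next compare the passage of $(1,j,g)$ through the resulting word with the passage of $(i,j,g)$ through $\bar{\mathbf u}$. We check, position by position, that the two registers have the same value $h$.

- At an edge or at a letter $\mathbb 1$ of $\mathbf u$, neither register changes. The datum $c$ of an edge becomes $\operatorname{next}(c,h)$.
- At a loop encoding $(c,d)$ with $\operatorname{ph}(c)\neq i$, neither register changes, and both states end up as $\mathbb 1$.
- At a loop encoding $(c,d)$ with $\operatorname{ph}(c)=i$, the states $(\ell_{\operatorname{task}(c)},d)$ and $(c,d)$ perform the same task, with the same datum, parameter and register. So they output the same register, and either both die or both survive with the same new datum $d'$. In the latter case they become $(\ell_0,d')$ and $(\operatorname{next}(c,h),d')$. By the proof of Lemma 5, the first is a loop at the vertex $\operatorname{next}(c,h)$, so it encodes the second.

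The three statements follow. ∎

## 4 The dual semigroup is infinite and torsion

**Theorem 7.** *The group $\langle\mathcal A\rangle$ is infinite, and every ultimately periodic word has a finite orbit under it. The reversible automaton $\mathfrak d(\mathcal A)$ generates an infinite torsion semigroup.*

This follows from Propositions 10 and 11 below, together with Corollary 2 and the fact recalled in Section 2.2.

### 4.1 Words which break the simulation

Call a finite or infinite word *blocked* if it has no prefix of the form $\sigma(a)$. We show that a blocked word has boundedly many images under $L$. The main case is that of a wrong register, which lets through the loops of at most one vertex of the star. Such loops cannot do much on their own.

For $r\in\{\ell_0,\ell_M,\ell_U,\ell_T\}$, let $K_r$ be the set of words whose letters are all equal to $\mathbb 1$ or of role $r$.

**Lemma 8.** *For each of these four roles $r$ and every word $\mathbf z$, we have $\#\mathcal O_{K_r}(\mathbf z)\le\#P$.*

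*Proof.* It suffices to treat finite words, and we use induction on the length. Write $\mathbf z=a\mathbf t$ with $a=(i,j,g)$.

If $i\neq\operatorname{ph}(r)$, then $K_r$ fixes $\mathbf z$. If $i=\operatorname{ph}(r)$ and $r\ne\ell_M$, then $K_r$ fixes $a$ and $\delta_a(K_r)\subseteq K_{\operatorname{next}(r,g)}$, so the induction hypothesis applies.

There remains the case $r=\ell_M$ and $i=1$. Let $\mathbf u\in K_r$ and $\rho_{\mathbf u}(a)=(1,j,g')$. Consider the star with edges $\{\circ,d\}$ labeled $(\ell_0,d)$. By Lemma 3(a), after deleting the letters $\mathbb 1$, the word $\delta_a(\mathbf u)$ labels a walk from $\omega(g)$ to $\omega(g')$ in this star. The star is a tree and the states act as involutions, so $\rho_{\delta_a(\mathbf u)}$ depends only on the ends of the walk. Hence $g'$ determines $\rho_{\mathbf u}(\mathbf z)$. ∎

**Lemma 9.** *If $\mathbf z$ is blocked or has length at most 2, then $\#\mathcal O_L(\mathbf z)\le7\,\#P$.*

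*Proof.* Let $\Theta$ be the set of products of words $\theta(c,d)$. Since states act as involutions,
$$\text{every word of }L\text{ acts as a word of }\Theta\text{ followed by at most one state }(e_0,c).\tag{4}$$
So it suffices to prove that $\#\mathcal O_\Theta(\mathbf z)\le\#P$.

Each $\theta(c,d)$ fixes the first letter $a$ of $\mathbf z$, which settles the case $|\mathbf z|\le2$. If $a$ has phase 1, or if the first two letters have phase 0, then $\Theta$ fixes $\mathbf z$. As $\mathbf z$ is blocked, the remaining case is $\mathbf z=a\mathbf t$ with $a=(0,i,g)$ and $g\ne1$.

By Remark 4(c),
$$\delta_a(\theta(c,d))=y_c\,x_{c,d}\,y_c,\qquad\text{where } y_c=\delta_a(e_0,c)\text{ and } x_{c,d}=\delta_{(0,i,gt_c)}(\ell_0,d).$$
This word acts trivially if $x_{c,d}=\mathbb 1$, which is the case unless $gt_c$ is a tip. By Lemma 3(b), $gt_c$ is a tip for at most one $c$. If there is no such $c$, then $\Theta$ fixes $\mathbf z$. Otherwise, for that $c$, all the $x_{c,d}$ belong to $K_r$ with $r=\operatorname{next}(\ell_0,gt_c)$. Hence
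$$\mathcal O_\Theta(\mathbf z)\subseteq a\,\rho_{y_c}\bigl(\mathcal O_{K_r}(\rho_{y_c}(\mathbf t))\bigr),$$
and Lemma 8 concludes the proof. ∎

### 4.2 Finite orbits

The *skeleton* of a word is the sequence of the pairs $(i,j)$ of its letters. By Remark 4(a), it is constant on orbits.

**Proposition 10.** *An infinite word whose skeleton is ultimately periodic has a finite orbit.*

*Proof.* Suppose not, and choose a counterexample $\mathbf s$ whose skeleton has an eventual period $p$ as small as possible.

By (2), every suffix of $\mathbf s$ has an infinite orbit. So the phases of $\mathbf s$ alternate, by Remark 4(b), and $p$ is even. After deleting at most one letter, we may assume that $\mathbf s$ begins with phase 0. The states $(e_0,d)$ act transitively on the register of this first letter. Replacing $\mathbf s$ by another word of its orbit, we may therefore assume that $\mathbf s=\sigma(a)\,\mathbf t$ for a letter $a$.

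By Lemma 5 and (2), $\mathcal O_L(\mathbf t)$ is infinite. If we had $\mathbf t=\sigma(\mathbf r)\,\mathbf z$ with $\mathbf r$ finite and $\mathbf z$ blocked, then $\mathcal O_L(\mathbf t)\subseteq\Sigma^{2|\mathbf r|}\mathcal O_L(\mathbf z)$ would be finite by Lemma 9. Hence $\mathbf t=\sigma(\mathbf s')$ for an infinite word $\mathbf s'$.

By (4) and Lemma 6(b), $\#\mathcal O_L(\mathbf t)\le7\,\#\mathcal O(\mathbf s')$, so $\mathbf s'$ has an infinite orbit. But the $n$-th pair of the skeleton of $\mathbf s'$ consists of the parameters of the letters of $\mathbf t$ in positions $2n-1$ and $2n$. This skeleton thus has eventual period $p/2$, contradicting the choice of $p$. ∎

### 4.3 Unbounded orbits

**Proposition 11.** *The group $\langle\mathcal A\rangle$ is infinite.*

*Proof.* Let $\mathbf s\in\Sigma^+$. By Lemma 6(b), applied to the words of $\Theta$, the orbit of $\sigma(\mathbf s)$ contains $\sigma(\mathcal O(\mathbf s))$. All the words of this set have first register $1$. Their images under the state $(e_0,e_0)$ have first register $t_{e_0}\neq1$. Hence $\#\mathcal O(\sigma(\mathbf s))\ge2\,\#\mathcal O(\mathbf s)$, and $\#\mathcal O(\sigma^n(a))\ge2^n$ for every letter $a$. ∎

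## 5 The growth is polynomial

The *profile* of $\mathbf s\in\Sigma^+$ is the triple $(\delta_{\mathbf s},\lambda_{\mathbf s},|\mathbf s|\bmod2)$. By (1),
$$\delta_{\mathbf{rs}}=\delta_{\mathbf s}\circ\delta_{\mathbf r},\qquad\lambda_{\mathbf{rs}}=\lambda_{\mathbf s}\circ\delta_{\mathbf r}.\tag{5}$$

**Lemma 12.** *The profile of $\mathbf s$ determines the restriction of $\delta_{\sigma(\mathbf s)}$ to $L$.*

*Proof.* Let $\mathbf u\in L$ and $n=|\mathbf s|$. By Lemma 6(a), the images of the loops of $\mathbf u$ can be read from $\delta_{\mathbf s}(\bar{\mathbf u})$.

For an edge in position $m$, use Lemma 6(c). The table of successors shows that $c_n$ depends only on $c_0$, on the parity of $n$ and on $h_n$. Finally, $h_n$ is the register of $\lambda_{\mathbf s}(\bar u_1\cdots\bar u_{m-1})$. ∎

**Theorem 13.** *The semigroup $\langle\mathfrak d(\mathcal A)\rangle_+$ has polynomial growth.*

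*Proof.* Let $N(n)$ be the number of profiles of non-empty words of length at most $n$. It suffices to find a constant $C$ such that
$$N(n)\le C\,\bigl(1+N(\lfloor n/2\rfloor)\bigr).$$

Words of length at most 3 have finitely many profiles. So do longer words with two consecutive equal phases among their first three letters: by Remark 4(b), $\delta_{\mathbf s}$ then kills every state and $\lambda_{\mathbf s}$ is constant.

For any other word, deleting at most one initial letter leaves a word $\mathbf s$ of length at least 3 which begins with the phases $0,1$. By (5), this deletion costs only a bounded factor in the count.

For each $g\in P$, fix a word $\mathbf w_g\in A^*$ which turns the register $1$ of a letter of phase 0 into $g$. If $g$ is the first register of $\mathbf s$, then $\mathbf s=\rho_{\mathbf w_g}(\mathbf t)$ for a word $\mathbf t$ with first register $1$. We have
$$\delta_{\mathbf t}(\mathbf w_g\mathbf u)=\delta_{\mathbf t}(\mathbf w_g)\,\delta_{\mathbf s}(\mathbf u),\qquad\lambda_{\mathbf t}(\mathbf w_g\mathbf u)=\lambda_{\mathbf s}(\mathbf u).$$
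So $g$ and the profile of $\mathbf t$ determine the profile of $\mathbf s$.

Write $\mathbf t=\sigma(a)\,\sigma(\mathbf r)\,\mathbf z$, with $\mathbf z$ non-empty and $\mathbf r$ as long as possible. Then $|\mathbf r|\le n/2$, and $\mathbf z$ is blocked or has length 2. By (5),
$$\delta_{\mathbf t}=\delta_{\mathbf z}\circ\delta_{\sigma(\mathbf r)}\circ\delta_{\sigma(a)},\qquad\lambda_{\mathbf t}=\lambda_{\mathbf z}\circ\delta_{\sigma(\mathbf r)}\circ\delta_{\sigma(a)}.$$
There are $\#\Sigma$ choices for $\delta_{\sigma(a)}$, and it takes its values in $L$ by Lemma 5. The map $\delta_{\sigma(\mathbf r)}$ preserves $L$. By Lemma 12, its restriction to $L$ has at most $1+N(\lfloor n/2\rfloor)$ possible values, the term $1$ accounting for the empty word. By Lemmas 9 and 1, the restriction of $(\delta_{\mathbf z},\lambda_{\mathbf z})$ to $L$ has a bounded number of possible values. The inequality follows. ∎

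## 6 Three states are enough

The states of $\mathfrak d(\mathcal A)$ are the letters of $\mathcal A$. We now encode these letters as blocks over $\{0,1,\sharp\}$, where $0$ and $1$ are called *bits*. This is where we use that $P$ is a 2-group.

Let $\#P=2^m$, and choose a chain of subgroups from $P$ to $\{1\}$, each of index 2 in the previous one. The right cosets of these subgroups form a binary tree, on which $P$ acts by right multiplication. Numbering the two children of each vertex gives a bijection $g\mapsto[g]$ from $P$ to $\{0,1\}^m$. For each $h\in P$, the map $[g]\mapsto[gh]$ is then an automorphism of this tree. Define the *blocks*
$$\varepsilon(i,j,g)=\sharp^{\,1+2i+j}\,[g].$$
They form a prefix code and have length at most $m+4$. Whether a word is a block depends only on its length and on the positions of its symbols $\sharp$.

Let $\mathcal B$ be the following automaton over $\{0,1,\sharp\}$. Its states are $\mathbb 1$ and the pairs $(x,\mathbf p)$, where $x\in A\setminus\{\mathbb 1\}$ and $\mathbf p$ is a proper prefix of a block. When $\mathbf p$ is empty, the pair is identified with $x$.

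A state $x\in A$ reads a block $\varepsilon(a)$ symbol by symbol, storing the prefix read so far. It outputs $\varepsilon(\rho_x(a))$ as it goes, and ends in the state $\delta_a(x)$. This is possible because $\rho_x$ multiplies the register on the right by an element which depends only on $x$ and on the phase. If a symbol does not extend the stored prefix to a prefix of a block, the state copies it and dies.

Every state of $\mathcal B$ fixes $\sharp$ and permutes the two bits, so $\mathcal B$ is invertible. We keep the notation $\delta,\rho$ for $\mathcal B$. For $\mathbf u\in A^*$ and $\mathbf s\in\Sigma^*$,
$$\rho_{\mathbf u}(\varepsilon(\mathbf s))=\varepsilon(\rho_{\mathbf u}(\mathbf s)),\qquad\delta_{\varepsilon(\mathbf s)}(\mathbf u)=\delta_{\mathbf s}(\mathbf u).\tag{6}$$
Let $\kappa$ be the morphism which replaces each state of $\mathcal B$ outside $A$ by $\mathbb 1$.

**Lemma 14.** *Every finite or infinite word $\mathbf t$ of length greater than $m+5$ can be written $\mathbf t=\mathbf q\mathbf t'$, with $|\mathbf q|\le m+5$, so that the following holds. For every word $\mathbf u$ of states of $\mathcal B$, the words $\delta_{\mathbf q}(\mathbf u)$ and $\kappa(\delta_{\mathbf q}(\mathbf u))$ give the same output and reach the same states on every non-empty prefix of $\mathbf t'$.*

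*Proof.* Recall that the positions of the symbols $\sharp$ are never modified.

Suppose that the first $m+5$ symbols contain a bit followed by $\sharp$, and cut $\mathbf t$ between these two symbols. A state outside $A$ which has just read a bit has an unfinished block ending with a bit. It then copies $\sharp$ and dies, exactly as $\mathbb 1$ would.

Otherwise, let $\mathbf q$ consist of the first $m+5$ symbols. It contains five consecutive symbols $\sharp$ or $m+1$ consecutive bits, so it kills every state. ∎

**Proposition 15.** *Theorems 7 and 13 hold with $\mathcal B$ in place of $\mathcal A$.*

*Proof.* The group $\langle\mathcal B\rangle$ is infinite by (6) and Proposition 11.

Take $\mathbf t=\mathbf q\mathbf t'$ as in Lemma 14, and write $\mathbf t'=\varepsilon(\mathbf s)\,\mathbf z$ with $\mathbf s$ as long as possible. If $\mathbf s$ is infinite, then $\mathbf z$ is empty. Since $\mathbf z$ does not begin with a block, either $|\mathbf z|<m+4$, or its first $m+4$ symbols kill every word of $A^*$.

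Suppose that $\mathbf t$ is infinite and ultimately periodic. By Lemma 14, its orbit is finite as soon as $\mathcal O_{A^*}(\mathbf t')$ is. If $\mathbf s$ is finite, then $A^*$ modifies only a fixed finite prefix of $\mathbf t'$. If $\mathbf s$ is infinite, it is ultimately periodic, because the blocks are delimited by the occurrences of a bit followed by $\sharp$. Then (6) and Proposition 10 apply. So the orbit of $\mathbf t$ is finite, and $\langle\mathfrak d(\mathcal B)\rangle_+$ is torsion by Corollary 2.

Suppose now that $\mathbf t$ is finite. By Lemma 14 and (6),
$$\delta_{\mathbf t}=\delta_{\mathbf z}\circ\delta_{\mathbf s}\circ\kappa\circ\delta_{\mathbf q}.$$
So $\delta_{\mathbf t}$ is determined by $\mathbf q$, by the first $m+4$ symbols of $\mathbf z$, and by the map $\delta_{\mathbf s}$ of $\mathfrak d(\mathcal A)$. As $|\mathbf s|\le|\mathbf t|$, Theorem 13 gives polynomial growth. ∎

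A one-state automaton generates a finite semigroup. By [10], a reversible two-state automaton generates a semigroup which is finite or free of rank 2, hence never infinite and torsion. We can therefore collect our results as follows.

**Theorem 16.** *There is a reversible Mealy automaton with three states which generates an infinite torsion semigroup of polynomial growth. Its dual generates an infinite group, acting on words over three letters, under which every ultimately periodic word has a finite orbit. No reversible automaton with fewer states generates an infinite torsion semigroup.*

An infinite automaton group always has some infinite orbit [2]. Theorem 16 shows that such an orbit may contain no ultimately periodic word. It also shows that the hypothesis of an element of infinite order in [5] cannot be weakened to infiniteness, even if one only asks for superpolynomial growth.

Our reversible automata are not invertible, since the construction depends on letting states die. Whether an *invertible*-reversible automaton can generate an infinite torsion *group* is not decided here. The example shows that any proof that it cannot must use invertibility.
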